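\documentclass[aps,pre,reprint,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Achievability of thermodynamic uncertainty relations for all convex measures of fluctuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermodynamic uncertainty relation bounds the covariance of steady-state currents by the entropy production $\Sigma$. Here we show that $\Sigma$ bounds every convex measure of their fluctuations. In any finite Markov jump process and at any observation time, all currents are jointly a mean-preserving spread of their means multiplied by one explicit random factor. The law of this factor does not depend on the network, and for large $\Sigma$ it approaches a Gaussian that is achievable. This gives the leading-order optimum of every convex loss of polynomial growth. In particular, the least relative mean absolute deviation of a current is asymptotically $2/\sqrt{\pi\Sigma}$, and a precise current that nearly saturates the usual relation must be nearly Gaussian.
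\end{abstract}
\maketitle

A precise current is expensive. If a steady state produces entropy $\Sigma$ during an observation, the thermodynamic uncertainty relation (TUR) says that no current has a relative variance below $2/\Sigma$ \cite{barato,gingrich}. The relation holds at finite times \cite{ritort,horowitz}, extends to generating functions \cite{pietzonka,gingrich,sasa}, and has a matrix form for several currents \cite{dechant,yan} and for more general counting variables \cite{buschmann}. Yan \cite{yan} derived the long-time matrix form from large deviations and deduced that two currents can both saturate the TUR only if they are perfectly correlated. Optimal currents and conditions for equality are now well studied \cite{vanvu,busiello,sasa,shiraishi,dieball}. Much less is known about other measures of fluctuation. Ratios of $p$-norms have been bounded by the dynamical activity \cite{nishiyama}, and concentration inequalities bound the tails from above \cite{bebon}. The closest result to ours is due to Hasegawa \cite{hasegawa}, who treats general loss functions by Le Cam's method. His entropic bound covers all observables that are odd under time reversal, but it is exponentially small in $\Sigma$.

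Here we extend the multidimensional TUR from quadratic functions of the currents to all convex functions, with constants that become sharp as $\Sigma$ grows. Equivalently, there is a single random variable $\Theta$, close to a Gaussian of mean $1$ and variance $2/\Sigma$, such that $\E[J\,|\,\Theta]=\Theta\,\E[J]$ for every current $J$ at once. The result is uniform over networks and observation times. It therefore covers systems that are far from any central limit regime, such as a clock observed for one period. We then turn to achievability. We find the asymptotically optimal TUR in $L^p$ for every $p\geqslant1$, show that its scaling fails for $p<1$, and show that near saturation fixes the shape of the current distribution.

\section{Derivation of the convex-order TUR by Legendre duality}

We consider an irreducible Markov jump process $X_t$ on finitely many states, started from its stationary distribution $\pi$. The rates satisfy $r(x,y)>0$ if and only if $r(y,x)>0$. We take the observation time as the unit of time, which is no restriction because the rates are arbitrary. Let $a_{xy}=\pi(x)r(x,y)$ and $j_{xy}=a_{xy}-a_{yx}$, so that $\sum_y j_{xy}=0$. Sums over pairs of states run over edges only. The entropy production, assumed positive, satisfies
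\begin{equation}
\label{eq:sigma}
\Sigma=\sum_{x<y}j_{xy}\ln\frac{a_{xy}}{a_{yx}}\geqslant\sum_{x<y}\frac{2j_{xy}^2}{a_{xy}+a_{yx}},
\end{equation}
since the logarithmic mean is at most the arithmetic mean. A vector $\bm J$ of $M$ generalized currents is the sum of increments $\bm d(x,y)=-\bm d(y,x)\in\mathbb R^M$ over the jumps $x\to y$ in $[0,1]$. Its mean is $\bm m=\sum_{x<y}j_{xy}\bm d(x,y)$, and we call its covariance matrix $\Xi$.

We first recall what is known. The multidimensional TUR and the parabolic bound read
\begin{equation}
\label{eq:known}
\Xi\succeq\frac{2}{\Sigma}\,\bm m\bm m^\top,\qquad
\ln\E\,e^{\bm k\cdot\bm J}\geqslant\bm k\cdot\bm m+\frac{(\bm k\cdot\bm m)^2}{\Sigma}.
\end{equation}
Let $s=\sqrt{2/\Sigma}$ and let $G$ be a standard Gaussian variable. Then eq.~(\ref{eq:known}) says that $\E\phi(\bm J)\geqslant\E\phi((1+sG)\bm m)$ when $\phi$ is a convex quadratic or an exponential. These inequalities can be met by rare outliers alone. A variable that equals $1$ with probability $1-q$, and $1+sG/\sqrt q$ otherwise, satisfies both of them, yet its mean absolute deviation $s\sqrt{2q/\pi}$ is arbitrarily small. The bound of \cite{hasegawa}, $\E|J/m-1|^p\geqslant1-\sqrt{1-e^{-\Sigma}}$, excludes only exponentially small deviations.

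To state our result, fix any $K>0$ and put
\begin{equation}
\alpha=\frac{1}{\sqrt{\Sigma/2}+5K},\qquad\delta=\alpha K<\frac15 .
\end{equation}
Let $\xi$ have density $f(z)=(K/\pi)\,\mathrm{sech}(Kz)$ and let $\eta$ be exponential with mean $2/K^2$, with $\xi,\eta,G$ independent. Let $F$ be the density of $\xi+\sqrt{1+\eta}\,G$. For large $K$ this is a slightly smoothed standard Gaussian. Since $|f'|\leqslant Kf$, also $|F'|\leqslant KF$, and so $Q=F-\alpha F'$ is a positive probability density. Define
\begin{equation}
\label{eq:theta}
\Theta=\theta(Z),\qquad\theta=F/Q,\qquad Z\text{ distributed with density }Q .
\end{equation}
The law of $\Theta$ has mean $1$ and depends only on $\Sigma$ and $K$.

\medskip
\noindent\textbf{Theorem.} \emph{For every process and vector of currents as above, every $K>0$, and every convex $\phi:\mathbb R^M\to\mathbb R$,}
\begin{equation}
\label{eq:main}
\E\,\phi(\bm J)\geqslant\E\,\phi(\Theta\,\bm m).
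\end{equation}

The proof follows the Legendre transform of the expected loss through time and averages it along an auxiliary heat flow. This is in the spirit of heat-flow proofs of Gaussian isoperimetry and noise stability \cite{bakry,mossel}. The main difficulty is that only the average dissipation is known, while the local dissipation can be arbitrarily uneven. We handle this with weights on the states that solve a logistic equation.

It suffices to treat a smooth $\phi$ whose Hessian is bounded below by a positive constant and whose derivatives of order two and higher are bounded. Indeed, a convex function is an increasing limit of maxima of finitely many affine functions. Each such maximum is a uniform limit of its Gaussian smoothings. Finally, we may add a small multiple of $|\bm v|^2$ to $\phi(\bm v)$, because $\bm J$ has finite moments and $\Theta$ is bounded.

\medskip
\emph{The heat flow.} Let $h(\rho,z)$, with $\rho\geqslant0$ and $z\in\mathbb R$, be smooth and bounded with bounded derivatives. For $0\leqslant t\leqslant1$ define
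\begin{equation}
\av{h}_t=\E\,h(1-t+\eta,\ \xi+\sqrt t\,G),\qquad\D=\tfrac12\partial_z^2-\partial_\rho ,
\end{equation}
so that $\frac{d}{dt}\av h_t=\av{\D h}_t$. We often omit the subscript $t$.

Suppose that $h\geqslant0$. Integrating by parts against $f$, which also satisfies $|f''|\leqslant K^2f$, gives $|\av{\partial_zh}|\leqslant K\av h$ and $|\av{\partial_z^2h}|\leqslant K^2\av h$. Integrating by parts against the density of $\eta$ gives $\av{\partial_\rho h}\leqslant\frac12K^2\av h$, since the boundary term is nonpositive. Hence $\av{\D h}\geqslant-K^2\av h$. With $\kappa=1-3\delta>0$, we obtain
\begin{equation}
\label{eq:pos}
\av{\mu h+\gamma\,\partial_zh+\chi\,\D h}\geqslant\kappa\mu\av h
\quad\text{if}\quad h\geqslant0,\quad0\leqslant\gamma\leqslant\frac{3\alpha}{2}\mu,\quad0\leqslant\chi\leqslant\frac{3\alpha}{2K}\mu ,
\end{equation}
for numbers $\mu,\gamma,\chi$ that do not depend on $(\rho,z)$.

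Next set
\begin{equation}
\bm P_0(z)=\nabla\phi(\theta(z)\bm m),\qquad\bm P(\rho,z)=\E\,\bm P_0(z+\sqrt\rho\,G).
\end{equation}
Every ratio $f^{(n)}/f$, and hence every $F^{(n)}/F$, is bounded. Thus $\bm P$ is bounded with bounded derivatives. It satisfies $\D\bm P=0$, so
\begin{equation}
\label{eq:ell}
\bm\ell=\av{\bm P}_t=\int F\bm P_0\,dz
\end{equation}
does not depend on $t$.

\medskip
\emph{The weights.} Define the time-reversed generator and a local dissipation by
\begin{equation}
(L^*u)_x=\frac{1}{\pi(x)}\sum_ya_{yx}(u_y-u_x),\qquad
\sigma_x=\frac{1}{\pi(x)}\sum_y\frac{j_{xy}^2\,(2a_{xy}+a_{yx})}{3(a_{xy}+a_{yx})^2}.
\end{equation}
By eq.~(\ref{eq:sigma}), $\sum_x\pi(x)\sigma_x\leqslant\Sigma/2$. Put $c=2/\delta-9>1$ and
\[
\mathcal M=\tfrac23(c-1)L^*+\mathrm{diag}\big(\tfrac32\Sigma-\sigma_x\big).
\]
For any positive vector $u$, stationarity gives $\sum_{x,y}a_{yx}(u_y/u_x-1)\geqslant\sum_{x,y}a_{yx}\ln(u_y/u_x)=0$. Therefore
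\begin{equation}
\label{eq:perron}
\sum_x\pi(x)\frac{(\mathcal Mu)_x}{u_x}\geqslant\Sigma .
\end{equation}

We claim that the logistic equation
\begin{equation}
\label{eq:logistic}
\mathcal Mu=\Sigma u^2
\end{equation}
has a solution with $0<u\leqslant3/2$, where products and inequalities of vectors are componentwise. We use the standard method of sub- and supersolutions. The matrix $\mathcal M$ is irreducible with nonnegative off-diagonal entries, so it has a positive eigenvector $u^0$, which we normalize to have maximum $1$. Its eigenvalue is at least $\Sigma$ by eq.~(\ref{eq:perron}), so $\mathcal Mu^0\geqslant\Sigma(u^0)^2$. The constant vector $3/2$ satisfies the opposite inequality. For small $\tau>0$ the map $u\mapsto u+\tau(\mathcal Mu-\Sigma u^2)$ preserves order on the set $0\leqslant u\leqslant3/2$. Its iterates from $u^0$ therefore increase to a solution.

By eqs.~(\ref{eq:perron}) and (\ref{eq:logistic}), the mean $\bar u=\sum_x\pi(x)u_x$ is at least $1$. Our weights are
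\begin{equation}
g_x=\frac{\alpha u_x}{\bar u},\qquad R_x=\frac{c}{3\kappa}\Big(\frac{9\alpha^2}{4}-g_x^2\Big).
\end{equation}
Since $c+3=2\kappa/\delta$, they satisfy
\begin{equation}
\label{eq:range}
\sum_x\pi(x)g_x=\alpha,\qquad0<g_x\leqslant\frac{3\alpha}{2},\qquad0\leqslant R_x\leqslant\frac{3\alpha}{2K}-\frac{9\alpha^2}{4\kappa}.
\end{equation}
Multiplying eq.~(\ref{eq:logistic}) by $u$ gives $\sigma u^2-\frac23(c-1)uL^*u=\frac12\Sigma(3u^2-2u^3)\leqslant\frac12\Sigma$. Because $\alpha^2\Sigma/2=(1-5\delta)^2$, it follows that
\[
\frac{c}{c-1}\sigma g^2-\frac{2c}{3}gL^*g\leqslant\frac{c}{c-1}(1-5\delta)^2=\kappa^2-\frac{\delta(7-27\delta)}{2}\leqslant\kappa^2 .
\]
The identity $(L^*g^2-2gL^*g)_x=\pi(x)^{-1}\sum_ya_{yx}(g_y-g_x)^2$ turns this into
\begin{equation}
\label{eq:vertex}
\frac{c}{c-1}\sigma_xg_x^2+\frac{c}{3\pi(x)}\sum_ya_{yx}(g_y-g_x)^2\leqslant\kappa^2-\kappa(L^*R)_x .
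\end{equation}

\medskip
\emph{The Legendre transforms.} Let $U_x(t,\bm v)=\E[\phi(\bm v+\bm J_{(t,1]})\,|\,X_t=x]$, where $\bm J_{(t,1]}$ is the current accumulated after time $t$. The backward equation is
\[
-\partial_tU_x(t,\bm v)=\sum_yr(x,y)\big[U_y(t,\bm v+\bm d(x,y))-U_x(t,\bm v)\big].
\]
For each state, and for each edge with $0\leqslant\lambda\leqslant1$, define
\begin{align}
V_x(t,\bm p)&=\sup_{\bm v}\big[\bm p\cdot\bm v-U_x(t,\bm v)\big],\nonumber\\
V_{xy}(t,\lambda,\bm p)&=\sup_{\bm v}\big[\bm p\cdot\bm v-(1-\lambda)U_x(t,\bm v)-\lambda U_y(t,\bm v+\bm d(x,y))\big].
\end{align}
The $U_x$ are smooth and inherit the Hessian bounds of $\phi$, so these transforms are smooth by the implicit function theorem. Each $V_{xy}$ is jointly convex in $(\lambda,\bm p)$, being a supremum of affine functions. Shifting $\bm v$ shows that
\begin{equation}
\label{eq:flip}
V_{xy}(t,0,\bm p)=V_x(t,\bm p),\qquad V_{yx}(t,\lambda,\bm p)=V_{xy}(t,1-\lambda,\bm p)+\bm p\cdot\bm d(x,y).
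\end{equation}
Differentiating at the maximizer turns the backward equation into
\begin{equation}
\label{eq:dual}
\partial_tV_x=-\sum_yr(x,y)\,\partial_\lambda V_{xy}\big|_{\lambda=0}.
\end{equation}

Now let $w_x=V_x(t,\bm P(\rho,z))$. Since $\D\bm P=0$, we have $\D w_x=\frac12\partial_z\bm P^\top(\nabla^2V_x)\,\partial_z\bm P\geqslant0$. Write $C_x=\av{\D w_x}\geqslant0$. We will show that the functional
\begin{equation}
\mathcal F(t)=\sum_x\pi(x)\av{w_x+g_x\partial_zw_x+R_x\D w_x}_t
\end{equation}
satisfies $\mathcal F'\geqslant\bm\ell\cdot\bm m$.

The derivative has one part from the average $\av{\cdot}_t$ and one from $\partial_tV_x$. We bound the first by eq.~(\ref{eq:pos}) with $h=\D w_x$, and group the second by edges using eq.~(\ref{eq:dual}):
\begin{equation}
\label{eq:Fprime}
\mathcal F'\geqslant\kappa\sum_x\pi(x)C_x+\sum_{x<y}I_{xy}.
\end{equation}
To write $I_{xy}$, fix an edge and put $a=a_{xy}$, $b=a_{yx}$ and $w=V_{xy}(t,\lambda,\bm P(\rho,z))$. Let $W_0=\av w$, $W_1=\av{\partial_zw}$ and $W_2=\av{\D w}$, regarded as functions of $\lambda$. By eq.~(\ref{eq:flip}),
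\begin{equation}
\label{eq:I}
I_{xy}=b\,(W_0'+g_yW_1'+R_yW_2')\big|_{\lambda=1}-a\,(W_0'+g_xW_1'+R_xW_2')\big|_{\lambda=0},
\end{equation}
and the end values are
\[
W_0(0)=\av{w_x},\quad W_0(1)=\av{w_y}-\bm\ell\cdot\bm d(x,y),\quad W_2(0)=C_x,\quad W_2(1)=C_y .
\]
Evaluating the Hessian of $V_{xy}$ on the vector $(1,k\,\partial_z\bm P)$ and averaging gives
\begin{equation}
\label{eq:joint}
W_0''+2kW_1'+2k^2W_2\geqslant0\qquad\text{for all }k\in\mathbb R .
\end{equation}

\medskip
\emph{The estimate on one edge.} We interpolate the coefficients in eq.~(\ref{eq:I}) along the edge. Let $\mu(\lambda)=(1-\lambda)a+\lambda b$ and $\beta=ag_x-bg_y$. Define $\gamma(\lambda)$ and $\chi(\lambda)$ by
\begin{align}
\gamma'&=-\frac{2\beta\mu}{a+b},&\gamma(0)&=ag_x,\nonumber\\
\chi''&=-\frac{\gamma'^2}{2\kappa\mu},&\chi(0)&=aR_x,\quad\chi(1)=bR_y .
\end{align}
Then $\gamma(1)=bg_y$, and so $I_{xy}=[\mu W_0'+\gamma W_1'+\chi W_2']_0^1$.

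These coefficients stay in the range required by eq.~(\ref{eq:pos}). First, $\gamma=(1-\omega)ag_x+\omega bg_y$, where $\omega=\lambda+\lambda(1-\lambda)(a-b)/(a+b)\in[0,1]$. Since $(1-\omega)a+\omega b\leqslant\mu$, we get $0\leqslant\gamma\leqslant3\alpha\mu/2$. Second, the Dirichlet Green function of $-\partial_\lambda^2$ on $[0,1]$ lies between $0$ and $\lambda(1-\lambda)$. Hence $\chi$ exceeds $(1-\lambda)aR_x+\lambda bR_y$ by a nonnegative amount that is at most
\[
\lambda(1-\lambda)\int_0^1|\chi''|=\frac{\lambda(1-\lambda)\beta^2}{\kappa(a+b)}\leqslant\frac{9\alpha^2}{4\kappa}\,\mu .
\]
Here we used $|\beta|\leqslant\frac32\alpha(a+b)$ and $\lambda(1-\lambda)(a+b)\leqslant\mu$. By eq.~(\ref{eq:range}), $0\leqslant\chi\leqslant3\alpha\mu/(2K)$.

We may therefore apply eq.~(\ref{eq:pos}) to $h=\partial_\lambda^2w\geqslant0$, which gives $\mu W_0''+\gamma W_1''+\chi W_2''\geqslant\kappa\mu W_0''$. Writing $I_{xy}$ as the integral of a derivative, and integrating the term $\chi'W_2'$ by parts, we find
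\[
I_{xy}\geqslant\int_0^1\Big(\kappa\mu W_0''+\gamma'W_1'+\frac{\gamma'^2}{2\kappa\mu}W_2\Big)d\lambda+(b-a)\big[W_0\big]_0^1+\big[\chi'W_2\big]_0^1 .
\]
The integrand is nonnegative by eq.~(\ref{eq:joint}) with $k=\gamma'/(2\kappa\mu)$. The end slopes of $\chi$ are $\chi'(0)=bR_y-aR_x+e_{xy}$ and $\chi'(1)=bR_y-aR_x-e_{yx}$, where
\[
e_{xy}=\int_0^1(1-\lambda)|\chi''|\,d\lambda=\frac{\beta^2(2a+b)}{3\kappa(a+b)^2}
\]
and $e_{yx}$ is obtained by exchanging $x$ and $y$. Thus
\begin{equation}
\label{eq:edge}
I_{xy}\geqslant j_{xy}\big[\bm\ell\cdot\bm d(x,y)+\av{w_x}-\av{w_y}\big]+C_x(aR_x-bR_y-e_{xy})+C_y(bR_y-aR_x-e_{yx}).
\end{equation}

\medskip
\emph{The sum over edges.} We insert eq.~(\ref{eq:edge}) into eq.~(\ref{eq:Fprime}). The terms $\av{w_x}$ cancel because $\sum_yj_{xy}=0$. For the same reason, $\sum_y(a_{xy}R_x-a_{yx}R_y)=-\pi(x)(L^*R)_x$. Hence
\begin{equation}
\label{eq:sum}
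\mathcal F'\geqslant\bm\ell\cdot\bm m+\sum_xC_x\Big[\pi(x)\big(\kappa-(L^*R)_x\big)-\sum_ye_{xy}\Big].
\end{equation}
Since $\beta=j_{xy}g_x+b(g_x-g_y)$, the Cauchy--Schwarz inequality gives $\beta^2\leqslant\frac{c}{c-1}j_{xy}^2g_x^2+c\,b^2(g_x-g_y)^2$. Together with $b(2a+b)\leqslant(a+b)^2$, this shows that $\kappa\sum_ye_{xy}/\pi(x)$ is at most the left side of eq.~(\ref{eq:vertex}). Every bracket in eq.~(\ref{eq:sum}) is therefore nonnegative, and
\begin{equation}
\label{eq:monotone}
\mathcal F(1)-\mathcal F(0)\geqslant\bm\ell\cdot\bm m .
\end{equation}

It remains to evaluate the two ends. By eq.~(\ref{eq:pos}), the map $h\mapsto\av{h+g_x\partial_zh+R_x\D h}$ preserves order. It also fixes constants. At $t=0$ we have $w_x\geqslant-U_x(0,\bm 0)$, so $\mathcal F(0)\geqslant-\E\phi(\bm J)$. At $t=1$ every $V_x$ is the Legendre transform $\phi^*$, and Jensen's inequality gives
\[
w_x\leqslant\Psi(\rho,z):=\E\,\phi^*\big(\bm P_0(z+\sqrt\rho\,G)\big).
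\]
Since $\D\Psi=0$, we get $\mathcal F(1)\leqslant\av{\Psi+\alpha\partial_z\Psi}_1=\int Q\,\phi^*(\bm P_0)\,dz$. With eqs.~(\ref{eq:ell}) and (\ref{eq:monotone}), and $F=\theta Q$, this yields
\[
\E\phi(\bm J)\geqslant\int Q\,\big[\theta\bm m\cdot\bm P_0-\phi^*(\bm P_0)\big]dz=\int Q\,\phi(\theta\bm m)\,dz .
\]
The last equality holds because $\bm P_0=\nabla\phi(\theta\bm m)$. This proves eq.~(\ref{eq:main}).

\medskip
The theorem has an equivalent form in terms of trajectories. Strassen's theorem \cite{strassen} states that if $\E\phi(\bm B)\geqslant\E\phi(\bm A)$ for two integrable random vectors and all convex $\phi$, then they can be coupled so that $\E[\bm B\,|\,\bm A]=\bm A$. We apply it to the vector of all edge currents, whose mean is nonzero. Then $\Theta$ can be generated from the trajectory and independent randomness in such a way that
\begin{equation}
\label{eq:coupling}
\E[J\,|\,\Theta]=\Theta\,\E[J]\qquad\text{for all currents }J\text{ simultaneously}.
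\end{equation}
All currents thus share one fluctuating speed $\Theta$, and what remains of each is noise of conditional mean zero.

The proof used $\Sigma$ only through the inequality in eq.~(\ref{eq:sigma}). We may therefore replace $\Sigma$ in all our lower bounds by the right side of that equation, which is the pseudo-entropy production of \cite{shiraishi}. We may also replace it by twice the mean number of jumps. This extends the kinetic uncertainty relation \cite{terlizzi} for steady-state currents to convex order.

\section{Achievability of the convex-order uncertainty relation}

We first compare $\Theta$ with a Gaussian. The density $F$ is that of $H=G+\zeta$, where $\zeta$ is symmetric, independent of $G$, and has variance
\[
\nu=\frac{\pi^2/4+2}{K^2}<\frac{9}{2K^2}.
\]
It is even and unimodal, being a mixture of convolutions of even log-concave densities. Its score $S=F'/F$ satisfies $S(H)=-\E[G\,|\,H]$, so $\E|S(H)|^p\leqslant\E|G|^p$ for $p\geqslant1$. From $\E[HS(H)]=-1$ we get $\E S(H)^2\geqslant1/(1+\nu)$, and hence $\E(S(H)+G)^2=1-\E S(H)^2\leqslant\nu$. By eq.~(\ref{eq:theta}),
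\[
Y:=\frac{\Theta-1}{s}=\frac{(1-5\delta)\,S(Z)}{1-\alpha S(Z)},
\]
where $Z$ has density $(1-\alpha S)F$ and $|\alpha S|\leqslant\delta$.

Now choose $K=K_\Sigma:=(\Sigma/2)^{1/6}$, for which $\delta\leqslant K^{-2}$. As $\Sigma\to\infty$, both $\delta$ and $\nu$ vanish. So $Y$ converges in law to $G$, and each of its moments stays bounded. Since $S$ is odd, we also have $\Var[Y]\geqslant(1-5\delta)^2/(1+\nu)=1-O(\Sigma^{-1/3})$. Equation~(\ref{eq:coupling}) gives $\Xi=\Var[\Theta]\,\bm m\bm m^\top+\Cov(\bm J-\Theta\bm m)$. Letting the observation time tend to infinity, we recover the multidimensional TUR of \cite{yan} as the quadratic case of eq.~(\ref{eq:main}).

The Gaussian itself is approached by the uniform ring of \cite{barato}. Take $n$ states and rates $k_\pm$ with $k_+-k_-=n$ and $k_+/k_-=e^{\Sigma/n}$, so that the entropy production is $\Sigma$. The net number of steps $D$ is a difference of independent Poisson variables. Its odd cumulants equal $n$ and its even cumulants equal $n\coth(\Sigma/2n)$. As $n\to\infty$ at fixed $\Sigma$, the current $\bm mD/n$ therefore converges to $(1+sG)\bm m$ with all its moments.

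Combining this example with eq.~(\ref{eq:main}) solves the achievability problem to leading order. For every $\bm m$ and every convex $\psi:\mathbb R^M\to\mathbb R$ of polynomial growth,
\begin{equation}
\label{eq:sharp}
\lim_{\Sigma\to\infty}\ \inf\ \E\,\psi\Big(\sqrt{\Sigma/2}\,(\bm J-\bm m)\Big)=\E\,\psi(G\bm m),
\end{equation}
where the infimum is over all networks with entropy production $\Sigma$ and all currents with mean $\bm m$. The infimum is taken before the limit, so the network may be tailored to $\Sigma$ and $\psi$. In particular, for one current with $m\neq0$,
\begin{equation}
\label{eq:Lp}
\inf\ \E\,|J/m-1|^p=(1+o(1))\,\E|G|^p\,(2/\Sigma)^{p/2}\qquad\text{for every }p\geqslant1 .
\end{equation}

We draw three further consequences. First, the mean absolute deviation obeys an explicit bound at every $\Sigma$. We have $\E|\Theta-1|=\alpha\int|F'|=2\alpha F(0)$, and Jensen's inequality gives $F(0)=\E e^{-\zeta^2/2}/\sqrt{2\pi}\geqslant e^{-\nu/2}/\sqrt{2\pi}$. Thus, for any norm on $\mathbb R^M$ and any $K>0$,
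\begin{equation}
\label{eq:L1}
\E\|\bm J-\bm m\|\geqslant\sqrt{\frac2\pi}\ \frac{e^{-9/(4K^2)}}{\sqrt{\Sigma/2}+5K}\ \|\bm m\| .
\end{equation}
For $K=K_\Sigma$ the coefficient is $(2/\sqrt{\pi\Sigma})(1-O(\Sigma^{-1/3}))$. This matches the ring and, for currents, replaces the exponentially small bound of \cite{hasegawa}.

Some departure from the Gaussian value is unavoidable at small $\Sigma$. On a three-state ring with rates $2k$ and $k$, the net number of steps has $m=k$ and $\E|J-m|\leqslant4m$, while $\Sigma=k\ln2$. This deviation is below the Gaussian value once $\Sigma<1/(4\pi)$. So eq.~(\ref{eq:main}) would be false with $1+sG$ in place of $\Theta$. The two rings and eq.~(\ref{eq:L1}) with $K=2$ show that the least relative mean absolute deviation is of order $(1+\Sigma)^{-1/2}$ for all $\Sigma>0$.

Second, eq.~(\ref{eq:L1}) can be tight where the variance bound is very loose. On the $n$-state ring, let $J$ count the net crossings of a single edge, as for a clock that ticks once per revolution. With the states labelled $0,\dots,n-1$, we have $J=\lfloor(X_0+D)/n\rfloor$, where $X_0$ is uniform and independent of $D$. Given $D$, the count $J$ has mean $D/n$ and takes only the integer values adjacent to $D/n$. The function $|v-1|$ is affine between adjacent integers, so
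\begin{equation}
\E|J-1|=\E|D/n-1|\longrightarrow\frac{2}{\sqrt{\pi\Sigma}}\qquad(n\to\infty).
\end{equation}
Because $J$ is an integer, $\Var[J]\geqslant\E|J-1|$. In this limit the usual estimate $2m^2/\Var[J]$ of the entropy production is therefore at most $\sqrt{\pi\Sigma}$. From the same distribution, eq.~(\ref{eq:L1}) certifies $\Sigma\,(1-O(\Sigma^{-1/3}))$.

This example also shows that the range of $p$ in eq.~(\ref{eq:Lp}) cannot be enlarged. For $0<p<1$ it has $\E|J-1|^p\leqslant\E|J-1|=O(\Sigma^{-1/2})$, which is $o(\Sigma^{-p/2})$.

Third, near saturation of the usual TUR fixes the shape of the distribution. For one current with $m>0$, let $\Gamma\leqslant1$ be the largest correlation coefficient between $J$ and a standard Gaussian over all couplings. This is the correlation coefficient of the normal quantile plot of $J$, and it equals $1$ only for a Gaussian.

To bound $\Gamma$, start from the coupling (\ref{eq:coupling}) and draw $Z$ given $\Theta$ independently of the trajectory. Let $\mathcal T$ be the increasing map for which $\mathcal T(Z)$ is a standard Gaussian. Then
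\[
-\E[J\,\mathcal T(Z)]=-m\alpha\int F'\mathcal T\,dz=m\alpha\int F\mathcal T'\,dz\geqslant\frac{m\alpha}{1+\delta}\,\E\,\mathcal T'(Z).
\]
There are no boundary terms, because $F\mathcal T$ and $F'\mathcal T$ are integrable and $F\mathcal T'\geqslant0$. By a change of variables, $\E\ln\mathcal T'(Z)$ is the differential entropy of $G$ minus that of $Z$. This is at least $-\frac12\ln(1+\nu)$, since $\E Z^2=1+\nu$ and the Gaussian maximizes entropy at a given second moment. Jensen's inequality gives $\E\mathcal T'(Z)\geqslant(1+\nu)^{-1/2}$. With $\epsilon^2=\Var[J]/m^2$, we conclude that for every $K>0$
\begin{equation}
\label{eq:shape}
\Gamma\,\epsilon\geqslant\frac{1}{\big(\sqrt{\Sigma/2}+6K\big)\sqrt{1+9/(2K^2)}} .
\end{equation}
At large $\Sigma$, a non-Gaussian distribution thus raises the least uncertainty product $\epsilon^2\Sigma$ from $2$ to at least $(2-o(1))/\Gamma^2$.

Let $\Delta=\epsilon^2\Sigma/2-1\geqslant0$ be the measure of tightness used in \cite{yan}. For $K=K_\Sigma$, eq.~(\ref{eq:shape}) gives $\Gamma\sqrt{1+\Delta}\geqslant1-33/(4K^2)$, and hence $\Gamma\geqslant1-\Delta/2-33/(4K^2)$. The squared quadratic Wasserstein distance between the standardized current and $G$ equals $2(1-\Gamma)$. Therefore
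\begin{equation}
\label{eq:rigid}
\mathcal W_2^2\Big(\frac{J-m}{\sqrt{\Var[J]}},\ G\Big)\leqslant\Delta+21\,\Sigma^{-1/3}.
\end{equation}
The argument of \cite{yan} shows that nearly saturating currents are nearly proportional to one another. Equation~(\ref{eq:rigid}) identifies their common distribution at large $\Sigma$, with no assumption on the size or relaxation time of the network.

\section{Conclusions}

We have extended the multidimensional TUR to all convex functions of the currents. The bound holds for every finite network and observation time, and it is achievable to leading order at large entropy production. In that regime, drift with diffusion is the optimal clock for every convex loss of polynomial growth, and every current that nearly saturates the TUR has nearly its statistics.

We do not claim that the corrections of relative order $\Sigma^{-1/3}$, or their numerical constants, are optimal. They become small only at large $\Sigma$, and for quadratic and exponential losses eq.~(\ref{eq:known}) needs no correction at all. The exact optimum at finite $\Sigma$ for other losses, such as the absolute deviation, remains open.

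\end{document}
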